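\documentclass{amsart}
\title{Symplectic resolutions of finite quotients of hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\pf}{{\sc Proof: }}

\begin{document}
\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold of dimension at least six and $G$
a non-trivial finite group of symplectic automorphisms. We decide when $X/G$
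has a symplectic resolution, for $X$ of any known deformation type and for
arbitrary $G$. The only case is Floccari's quotient of a sixfold of Kummer type
by $(\Z/2)^{5}$, so no new hyperk\"ahler manifold arises in this way. We show
that quotients of the singular moduli spaces of sheaves on $K3$ and Abelian
surfaces add no further cases. This extends work of Bertini, Grossi, Mauri and
Mazzon, who treated groups induced from a surface, and of Kaledin, Lehn and
Sorger, who treated the trivial group.

The proof does not use a classification of the groups. We show that the volume
polynomial of a $d$-dimensional subvariety of a $2n$-dimensional primitive
symplectic variety is divisible by the $(d-n)$th power of the
Beauville-Bogomolov-Fujiki form. It follows that an automorphism which fixes
pointwise a subvariety of more than half the dimension acts trivially on
$H^{2}$. Such automorphisms survive all deformations and can be found on a
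single model.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

Let $X$ be a hyperk\"ahler manifold, by which we mean a compact, simply
connected K\"ahler manifold whose holomorphic 2-forms are spanned by a
symplectic form. Let $G$ be a finite group of automorphisms preserving this
form. A {\em symplectic resolution} of $X/G$ is a projective resolution of
singularities on which the form extends to a symplectic form. Such a resolution
is again hyperk\"ahler, and its deformation type may differ from that of $X$.
Since the only known types are $K3^{[n]}$, $\Kum_{n}$, $OG6$ and $OG10$, one
would like to know whether this construction can produce another.

The same question can be asked for singular moduli spaces. Let $S$ be a
projective $K3$ or Abelian surface, let $v=mw$ be a Mukai vector with $w$
primitive and $w^{2}=2k>0$, and fix a $v$-generic polarization. The {\em moduli
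space of type $(m,k)$} will mean the space $M_{v}$ of semistable sheaves when
$S$ is a $K3$ surface, and its Albanese fiber $K_{v}$ when $S$ is Abelian. For
$m=1$ it is a manifold of type $K3^{[n]}$ or $\Kum_{n}$. Our main theorem
answers both questions in all dimensions from six on.

\begin{thm}[Main theorem]\label{thm: main}
Let $X$ be a hyperk\"ahler manifold of known deformation type, or a moduli
space of type $(m,k)$, with $\dim X\geq 6$. Let $G\neq 1$ be a finite group of
symplectic automorphisms of $X$. Then $X/G$ has a symplectic resolution if and
only if $X$ is of type $\Kum_{3}$ and $G\cong (\Z/2)^{5}$ is the group
generated by the sixteen involutions of $X$ that fix a fourfold pointwise.
\end{thm}

The exceptional case is due to Floccari \cite{Fl}, who constructed the
resolution and showed that it is of type $K3^{[3]}$.

Symplectic quotients were first studied systematically by Fujiki \cite{Fu1}.
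The program of classifying the terminalizations of all symplectic quotients of
the known manifolds was proposed by Menet \cite{Me}. Bertini, Grossi, Mauri and
Mazzon \cite{BGMM} carried it out for Hilbert schemes and generalized Kummer
varieties under the assumption that $G$ is induced from the underlying surface.
Fixed loci of symplectic involutions in these two series were computed in
\cite{KMO}. For manifolds of the two O'Grady types, the theorem can be deduced
from \cite{MW}, \cite{GOV} and \cite{GGOV}. For $m\geq 2$ and $G=1$, Kaledin,
Lehn and Sorger \cite{KLS} showed that a symplectic resolution exists only in
O'Grady's case $(m,k)=(2,1)$. What Theorem \ref{thm: main} adds is arbitrary
groups in the two infinite series, and all non-trivial groups for the singular
moduli spaces.

The problem is governed by the symplectic automorphisms that fix a subvariety
of codimension two, which we call {\em reflections}. We determine all of them
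in Theorem \ref{thm: reflections}. Their numbers are as follows, where in the
last three rows $m\geq 2$ and $(m,k)\neq (2,1)$.
\vskip .15in
\begin{center}
\begin{tabular}{|l||c|c|}\hline
$X$ & dimension & reflections\\ \hline \hline
$K3^{[n]}$, $n\geq 3$ & $2n$ & 0\\ \hline
$\Kum_{3}$ & 6 & 16\\ \hline
$\Kum_{n}$, $n\geq 4$ & $2n$ & 0\\ \hline
$OG6$, $OG10$ & 6, 10 & 0\\ \hline
$M_{v}$, $(m,k)=(3,1)$ & 20 & 1\\ \hline
$M_{v}$, $(m,k)\neq (3,1)$ & $2m^{2}k+2$ & 0\\ \hline
$K_{v}$ & $2m^{2}k-2$ & 0\\ \hline
\end{tabular}
\end{center}
\vskip .15in
It follows that in dimension at least six the non-induced groups also
contribute no new irreducible symplectic orbifolds to Menet's program
(Corollary \ref{cor: orbifolds}).

The usual approach to symplectic automorphisms is through the lattice
$H^{2}(X,\Z )$. For type $K3^{[n]}$ it leads to subgroups of the Conway group
\cite{Mo}, many of which are not induced from any surface. It is hard to
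extract fixed loci from such a classification, since the actions are obtained
from the Torelli theorem and usually come without a geometric model. We avoid
the classification by means of a general bound, which needs no hypothesis on
the deformation type or on the order of the automorphism.

\begin{thm}\label{thm: half}
Let $X$ be a primitive symplectic variety of dimension $2n$, for example a
hyperk\"ahler manifold. If an automorphism of $X$ acts non-trivially on
$H^{2}(X,\Q )$, then its fixed locus has dimension at most $n$.
\end{thm}

The bound is sharp, even for symplectic automorphisms. If $n$ is even, a
symplectic involution of a $K3$ surface $S$ acts on $S^{[n]}$, and the unions
of $n/2$ free orbits form a fixed set of dimension $n$.

The idea is to test a subvariety $Z$ against the whole family of nearby complex
structures on $X$. The subvariety will in general not persist in this family,
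but its homology class does, and each member of the family imposes a vanishing
condition on it. When $\dim Z>n$, these conditions together force $Z$ to detect
all of $H^{2}(X)$. A reflection in dimension at least six therefore acts
trivially on $H^{2}$. It then exists on every deformation of $X$, and we may
look for it on whichever model is most convenient. For the singular moduli
spaces we use the family of Jacobians over a linear system of curves.

Two related problems are not settled here. In dimension four a reflection fixes
a surface, which is exactly the borderline of Theorem \ref{thm: half}, and
reflections acting non-trivially on $H^{2}$ do occur. Also, our groups act
biregularly. Birational actions behave differently, as the description of $OG6$
in \cite{MRS} shows.

Section \ref{sec: subvarieties} recalls the deformation theory of primitive
symplectic varieties, states our result on volume polynomials (Theorem
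\ref{thm: volume}), and deduces Theorem \ref{thm: half}. In section
\ref{sec: reflections} we relate symplectic resolutions to reflections and show
that reflections are constant in families. In section \ref{sec: computing} we
find the reflections and prove the main theorem. The proof of Theorem
\ref{thm: volume} is in the appendix.

\section{Subvarieties of primitive symplectic varieties}
\label{sec: subvarieties}

We work over $\C $. For the foundations we refer to Bakker and Lehn \cite{BL}.

A {\em primitive symplectic variety} is a normal compact K\"ahler space $X$
with rational singularities such that $H^{1}(X,\O )=0$ and the holomorphic
2-forms on the smooth locus are spanned by a symplectic form $\sigma $. We
write $\dim X=2n$. The Hodge structure on $H^{2}(X)$ is pure, with $H^{2,0}$
spanned by $\sigma $. It carries the Beauville-Bogomolov-Fujiki form $q$, which
is non-degenerate of signature $(3,b_{2}-3)$. In particular $q$ is an
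irreducible polynomial on $H^{2}(X,\C )$.

The variety $X$ has no non-zero vector fields. It has a universal locally
trivial deformation
$$
\X \to \Def (X)
$$
over a smooth germ, and the fibers $X_{t}$ are again primitive symplectic. We
take $\Def (X)$ to be a small ball and identify the homology and cohomology of
all the fibers. The local Torelli theorem states that $t\mapsto [\sigma _{t}]$
is an isomorphism of $\Def (X)$ onto an open subset of the quadric
$\{q=0\}\subset \P (H^{2}(X,\C ))$.

If $Z\subset X$ is an irreducible closed subvariety of dimension $d$, its {\em
volume polynomial} is
$$
V_{Z}(x)=\int _{Z}x^{d},\qquad x\in H^{2}(X,\C ).
$$
It is not zero, because it is positive on a K\"ahler class. We say that $Z$
{\em deforms with $X$} if $[Z]$ is the class of an analytic cycle on $X_{t}$
for every $t\in \Def (X)$.

\begin{thm}\label{thm: volume}
Let $Z\subset X$ be an irreducible closed subvariety of dimension $d$.
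\begin{enumerate}
\item If $d>n$, then $V_{Z}$ is divisible by $q^{d-n}$.
\item If $Z$ deforms with $X$, then $d$ is even and $V_{Z}=c\,q^{d/2}$ for a
constant $c\neq 0$.
\end{enumerate}
\end{thm}

The proof is given in the appendix. Part (1) rests on the relation $x^{n+1}=0$
for isotropic $x$, which is due to Verbitsky and Bogomolov \cite{Bo}. Part (2)
is a form of the well-known Fujiki relation \cite{Fu2}, and we include it
because the same argument proves it.

\begin{cor}\label{cor: lefschetz}
If $\dim Z>n$, then the restriction $H^{2}(X,\C )\to H^{2}(Z,\C )$ is
injective.
\end{cor}
\pf Suppose that $\alpha |_{Z}=0$. Then $V_{Z}(x+s\alpha )=V_{Z}(x)$ for all
$x$ and all $s\in \C $. The connected group of translations by $\C \alpha $
preserves the zero set of $V_{Z}$, and so it preserves each irreducible
component. By Theorem \ref{thm: volume}, one of these components is
$\{q=0\}$. Hence $q(x+\alpha )$ is a constant multiple of $q(x)$. The terms
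linear in $x$ give $q(x,\alpha )=0$ for all $x$, so $\alpha =0$. \qed

For positive-dimensional subvarieties that deform with $X$, injectivity is
known and is used in \cite{SV}. The point of the corollary is that it requires
only a dimension bound.

{\sc Proof of Theorem \ref{thm: half}:} Let $g$ be an automorphism fixing
pointwise an irreducible subvariety $Z$ with $\dim Z>n$. For any
$\alpha \in H^{2}(X,\Q )$ the class $g^{*}\alpha -\alpha $ restricts to zero on
$Z$. By the corollary it is zero. \qed

\section{Reflections and their deformations}\label{sec: reflections}

We first record what we need about the moduli spaces of type $(m,k)$ with
$m\geq 2$. They are singular, simply connected, projective primitive symplectic
varieties \cite{PR2}. For $(m,k)=(2,1)$, the blow-up of the reduced singular
locus is a hyperk\"ahler manifold of type $OG10$ or $OG6$
\cite{LS}\cite{PR1}. In all other cases the moduli space is locally factorial
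and its singular locus has codimension at least four \cite{KLS}\cite{PR2}. We
will call these the {\em terminal moduli spaces}.

For the rest of this section, $X$ is a hyperk\"ahler manifold (not necessarily
of known type) or a terminal moduli space. Near a smooth fixed point, a finite
group of symplectic automorphisms acts linearly and symplectically. Its fixed
locus there has even codimension.

\begin{definition}
A {\em reflection} of $X$ is a symplectic automorphism of finite order whose
fixed locus has a component of codimension two. We write $\Aut _{0}(X)$ for the
group of automorphisms that act trivially on $H^{2}(X,\Q )$.
\end{definition}

The elements of $\Aut _{0}(X)$ are symplectic. The group is finite, since it
preserves a K\"ahler class and $X$ has no vector fields.

\begin{lemma}\label{lem: criterion}
Let $G\neq 1$ be a finite group of symplectic automorphisms of $X$, and suppose
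that $X/G$ has a symplectic resolution. Then:
\begin{enumerate}
\item the stabilizer of each smooth point $x$ is generated by elements whose
fixed subspace in $T_{x}X$ has codimension two;
\item if $X$ is smooth, $G$ is generated by reflections;
\item if $X$ is a terminal moduli space, $G$ contains a reflection.
\end{enumerate}
\end{lemma}
\pf Part (1) is Verbitsky's theorem on symplectic resolutions of quotient
singularities \cite{Ve}, applied to the germ of $X/G$ at the image of $x$.

For (2), let $G_{0}$ be the normal subgroup generated by the reflections in
$G$. It contains every stabilizer by (1), so $X/G_{0}\to X/G$ is \'etale of
degree $[G:G_{0}]$. The ring $H^{*}(X,\O )$ is generated by
$\bar{\sigma }$, which is $G$-invariant. Both quotients therefore have
$\chi (\O )=n+1$, and the degree is one.

For (3), suppose that $G$ contains no reflection. Then $X/G$ is a
$\Q $-factorial symplectic variety whose singular locus has codimension at
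least four. By Namikawa \cite{Na} it is terminal. A symplectic resolution is
crepant, so it has no exceptional divisor, and by $\Q $-factoriality it is an
isomorphism. Thus $X/G$ is smooth. The map $X\to X/G$ is unramified in
codimension one, so it is \'etale by purity of the branch locus. This is
impossible because $X$ is singular. \qed

We next show that the action of $\Aut _{0}$ does not change under deformation.
For manifolds, the invariance of the group is due to Hassett and Tschinkel
\cite{HT}.

\begin{prop}\label{prop: extend}
The action of $\Aut _{0}(X)$ extends to a fiberwise action on
$\X \to \Def (X)$. Near each point $x\in X$ the family is a product,
equivariantly for the stabilizer of $x$. In particular, every irreducible
component of the fixed locus of an element of $\Aut _{0}(X)$ deforms with $X$.
\end{prop}
\pf By universality the group acts on $\X $ and on $\Def (X)$. By local Torelli
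the action on $\Def (X)$ is trivial. Since the family is locally trivial, the
coordinate vector fields of $\Def (X)$ lift to vector fields on $\X $ near $x$.
We average these lifts over the stabilizer of $x$ and integrate them one after
another. This gives an equivariant local trivialization. The fixed locus of any
element is therefore proper and locally trivial over $\Def (X)$, and so is its
normalization. The connected components of the normalization give the required
families of cycles. \qed

\begin{prop}\label{prop: invariance}
Let $X$ and $X'$ be deformation equivalent hyperk\"ahler manifolds, or terminal
moduli spaces of the same type $(m,k)$ on two $K3$ surfaces or on two Abelian
surfaces. Then there is an isomorphism $\Aut _{0}(X)\cong \Aut _{0}(X')$ under
which the two actions have the same local models. That is, for each point of
one variety there is a point of the other with the corresponding stabilizer and
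an equivariantly isomorphic germ.
\end{prop}
\pf It is enough to show that the groups $\Aut _{0}$ form a local system in
each of a chain of families joining $X$ to $X'$. Indeed, the collection of
local models is then locally constant, by Proposition \ref{prop: extend} and
the compactness of the fibers. For manifolds, the statement about local systems
is Theorem 2.1 of \cite{HT}.

For moduli spaces, Perego and Rapagnetta \cite{PR2} join $X$ to $X'$ by a chain
of isomorphisms and locally trivial families of relative moduli spaces. So we
consider a projective locally trivial family $\X \to T$, and we may take $T$ to
be a smooth connected curve. Let $\mathcal{A}\to T$ be the scheme of fiberwise
automorphisms acting trivially on $H^{2}$. These preserve a relative
polarization, so $\mathcal{A}$ is of finite type. It is unramified because the
fibers have no vector fields. By Proposition \ref{prop: extend} it has a local
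analytic section through each point, so it is \'etale.

It remains to check the valuative criterion of properness. After a base change
of $T$, suppose that we have a section of $\mathcal{A}$ over $T-\{0\}$. It
defines a birational self-map of $\X $ over $T$. The total space $\X $ is
terminal and its canonical class is trivial on the fibers, so this map is an
isomorphism in codimension one (\cite{KM}, section 3.8). The fibers are
irreducible, so the map preserves a relatively ample divisor class up to
pullbacks from $T$. It is therefore an automorphism. Thus $\mathcal{A}\to T$ is
finite and \'etale. \qed

The following theorem collects what we have proved in this section.

\begin{thm}\label{thm: summary}
Let $X$ be any hyperk\"ahler manifold or terminal moduli space, of dimension
$2n\geq 6$.
\begin{enumerate}
\item Every reflection of $X$ lies in $\Aut _{0}(X)$. Each codimension two
component $P$ of its fixed locus has $V_{P}=c\,q^{n-1}$ with $c\neq 0$.
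\item The isomorphism of Proposition \ref{prop: invariance} takes the
reflections of $X$ onto the reflections of $X'$.
\item If $X$ is smooth and $G$ is a finite group of symplectic automorphisms
such that $X/G$ has a symplectic resolution, then $G$ acts trivially on
$H^{2}(X,\Q )$.
\end{enumerate}
\end{thm}
\pf Since $2n-2>n$, Theorem \ref{thm: half} shows that reflections lie in
$\Aut _{0}(X)$. The formula for $V_{P}$ then follows from Proposition
\ref{prop: extend} and Theorem \ref{thm: volume}. Part (2) follows from (1) and
Proposition \ref{prop: invariance}, and part (3) from (1) and Lemma
\ref{lem: criterion}. \qed

\section{Computing the reflections}\label{sec: computing}

By Theorem \ref{thm: summary} it suffices to find the reflections on one
variety of each type. The answer is the following.

\begin{thm}\label{thm: reflections}
Suppose that $\dim X\geq 6$.
\begin{enumerate}
\item A manifold of type $K3^{[n]}$, $OG6$ or $OG10$ has no reflections.
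\item A manifold of type $\Kum _{n}$ has no reflections if $n\geq 4$. If $n=3$
it has sixteen. They are involutions and generate a group $(\Z /2)^{5}$.
\item A terminal moduli space has no reflections, unless it is of type $(3,1)$
on a $K3$ surface. In that case it has exactly one reflection $\tau $, and
$\tau $ has an isolated fixed point in the smooth locus.
\end{enumerate}
\end{thm}

{\sc Proof of part (1):}

The group $\Aut _{0}$ is trivial for type $K3^{[n]}$ by Beauville \cite{Be},
and for type $OG10$ by Mongardi and Wandel \cite{MW}. For type $OG6$, it is
shown in \cite{MW} that $\Aut _{0}\cong (\Z /2)^{8}$ and that the fixed loci of
the non-trivial elements consist of $K3$ surfaces or points. Now apply Theorem
\ref{thm: summary}. \qed

{\sc Proof of part (2):}

We take $X=K_{n}(A)\subset A^{[n+1]}$ for an Abelian surface $A$. By
\cite{BNS}, the group $\Aut _{0}(X)$ consists of the automorphisms induced by
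$$
t_{a}(x)=a+x\quad \text{and}\quad s_{a}(x)=a-x,\qquad a\in A[n+1].
$$
These are induced automorphisms, so they are covered by \cite{BGMM}. The
computation is short and we include it.

Let $P$ be a codimension two fixed component of a reflection. The pullback
$\ell $ to $X$ of an ample class on $\Sym ^{n+1}A$ has $V_{X}(\ell )\neq 0$, so
$q(\ell )\neq 0$ and hence $V_{P}(\ell )\neq 0$. The image of $P$ in
$\Sym ^{n+1}A$ is therefore a $(2n-2)$-dimensional family of invariant cycles
with sum zero.

A cycle invariant under a translation of order $r\geq 2$ is a sum of $(n+1)/r$
orbits. Those with sum zero depend on at most $2(n+1)/r-2\leq n-1$ parameters,
which is too few. A cycle invariant under $s_{a}$ consists of $j$ pairs
$\{x,a-x\}$, with $2j\leq n+1$, together with some of the sixteen fixed points.
It depends on $2j$ parameters. So $2n-2\leq 2j\leq n+1$, which forces $n=3$ and
$j=2$. Such a cycle has sum $2a$, so $a\in A[2]$.

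Conversely, for $a\in A[2]$ the subschemes $\{x,a-x,y,a-y\}$ form a
four-dimensional fixed set of $s_{a}$ in $K_{3}(A)$. These sixteen involutions
generate $A[2]\times \langle s_{0}\rangle $. \qed

{\sc Proof of part (3):}

We choose $S$ with N\'eron-Severi group $\Z H$, where $H$ is ample and
$H^{2}=2k$. Put $L=mH$ and $v=(0,L,0)$. Then $X$ parametrizes sheaves of Euler
characteristic zero supported on curves in $|L|$, and there is a support map
$$
f:X\to |L|\cong \P ^{n}.
$$
Over a smooth curve $C$ the map $f$ is smooth with Lagrangian fiber. This fiber
is a torsor under the Jacobian $J(C)$ if $S$ is a $K3$ surface. If $S$ is
Abelian, it is a torsor under the kernel of $J(C)\to S$, which is connected by
the Lefschetz hyperplane theorem. In particular $f_{*}\O _{X}=\O _{|L|}$.

Since $m\geq 3$, or $m=2$ and $k\geq 2$, the bundle $L$ is very ample. The
singular curves in $|L|$ form an irreducible hypersurface $\Delta $, the dual
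variety of $S\subset |L|^{\vee }$. A general curve in $\Delta $ has one node
and no other singularity. It is irreducible, because all intersection numbers
on $S$ are even.

Let $g\in \Aut _{0}(X)$. As $X$ is simply connected, $\Pic (X)$ injects into
$H^{2}(X,\Q )$. So $g$ preserves $h=f^{*}\O (1)$ and induces a projective
transformation $\bar{g}$ of $|L|$. We need three facts about it.

\begin{lemma}\label{lem: surface}
The transformation $\bar{g}$ is induced by an automorphism of the variety $S$.
\end{lemma}
\pf The fibers of $f$ over $|L|-\Delta $ contain no rational curves. Let $C$ be
a general curve in $\Delta $. The fiber over $C$ contains a line bundle on $C$;
in the Abelian case this is because $\Pic ^{0}(C)\to S$ is surjective. The
orbit of this line bundle under $\C ^{*}\subset \Pic ^{0}(C)$ stays in the
fiber, since $\C ^{*}$ has no non-constant map to an Abelian variety. So the
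fiber contains a rational curve. It follows that $\bar{g}$ preserves
$\Delta $. By biduality, the dual transformation of $|L|^{\vee }$ preserves
$S$. \qed

\begin{lemma}\label{lem: kernel}
If $\bar{g}=1$, then $g(F)=F\otimes N$ for a torsion line bundle $N$ on $S$.
In particular $g=1$ if $S$ is a $K3$ surface.
\end{lemma}
\pf The Hamiltonian vector fields of local functions on $|L|$ are
$g$-invariant, and they span the vector fields on each smooth fiber. So $g$
acts on these fibers by translations. If $r$ is the order of $g$, we obtain an
$r$-torsion section of the relative Jacobian over $|L|-\Delta $. This is the
same as a monodromy invariant class $\xi \in H^{1}(C,\Z /r)$, where $C$ is a
smooth curve in $|L|$.

The vanishing cycles of a Lefschetz pencil are non-separating, and hence
primitive in $H_{1}(C,\Z )$. By the Picard-Lefschetz formula, $\xi $ vanishes
on all of them. They generate the kernel of the surjection
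$H_{1}(C,\Z )\to H_{1}(S,\Z )$, so $\xi $ is the restriction of a class in
$H^{1}(S,\Z /r)$. Let $N$ be the corresponding line bundle. The morphisms $g$
and $F\mapsto F\otimes N$ from $X$ to $M_{v}$ agree on a dense open set, and
therefore everywhere. \qed

\begin{lemma}\label{lem: image}
If $g$ is a reflection and $P$ is a codimension two component of its fixed
locus, then $\dim f(P)\geq n-1$.
\end{lemma}
\pf We have $h^{2n}=0$, so $q(h)=0$. Choose $\alpha $ with
$q(\alpha ,h)\neq 0$. By Theorem \ref{thm: summary},
$$
V_{P}(\alpha +sh)=c\left(q(\alpha )+2s\,q(\alpha ,h)\right)^{n-1}
$$
has degree $n-1$ in $s$. Hence $h^{n-1}|_{P}\neq 0$. \qed

Now let $g$ be a reflection, with $P$ as above. We first rule out $\bar{g}=1$.
In that case Lemma \ref{lem: kernel} shows that $S$ is Abelian and that $g$ is
the tensor product with a line bundle $N$ of order $r\geq 2$. The restriction
of $N$ to a smooth curve in $|L|$ is non-trivial, so $f(P)\subset \Delta $. By
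Lemma \ref{lem: image}, $f(P)=\Delta $. A general curve $C\in \Delta $
therefore carries a rank one torsion-free sheaf $F$ with $F\otimes N\cong F$.
Pulling back to the normalization of $C$ and dividing by torsion, we find that
$N$ is trivial on the normalization.

Let $S'\to S$ be the \'etale cyclic cover of degree $r$ defined by $N$. The
preimage of $C$ then has $r$ irreducible components. They are translates of one
another and their sum has square $rL^{2}$, so any two have intersection number
$L^{2}/r$. But the singularities of the preimage are just the $r$ nodes lying
over the node of $C$. Hence
$$
\binom{r}{2}\frac{L^{2}}{r}\leq r,
$$
which gives $L^{2}\leq 4$. This contradicts $L^{2}=2m^{2}k\geq 16$.

So $\bar{g}\neq 1$. By Lemma \ref{lem: image} it fixes a hypersurface
pointwise, and this must be a hyperplane. The dual transformation then fixes a
hyperplane of $|L|^{\vee }$. By Lemma \ref{lem: surface}, we obtain a
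non-trivial automorphism $\iota $ of $S$ whose fixed scheme contains a member
of $|L|$.

If $S$ is Abelian this is impossible: $S$ is simple, so a non-trivial
automorphism has finitely many fixed points. A projective $K3$ surface of
Picard number one has no non-trivial automorphism unless $H^{2}=2$. In that
case the only one is the involution of the double cover $\pi :S\to \P ^{2}$
(\cite{Hu}, Corollary 15.2.12). Its fixed scheme is the ramification curve
$R\in |3H|$, which is smooth and irreducible. We conclude that $S$ is a $K3$
surface, that $(m,k)=(3,1)$, and that $\bar{g}$ is induced by the covering
involution $\iota $. By Lemma \ref{lem: kernel} there is at most one such $g$.

It remains to exhibit it. We use the involution that defines relative Prym
varieties (cf.\ \cite{MT}):
$$
\tau (F)=\iota ^{*}\mathcal{E}xt^{1}(F,\O _{S}).
$$
The functor $\mathcal{E}xt^{1}(-,\O _{S})$ is an exact duality on pure
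one-dimensional sheaves. It is compatible with flat families, preserves the
support and changes the sign of the Euler characteristic. It thus preserves
semistability when $\chi =0$, and $\tau $ is a regular involution of the
20-dimensional variety $X=M_{(0,3H,0)}$. We have
$$
H^{0}(S,3H)=\pi ^{*}H^{0}(\P ^{2},\O (3))\oplus \C y,
$$
where $y$ is an equation of $R$. The fixed locus of $\iota $ on $|3H|$
therefore consists of the hyperplane of plane cubics and the isolated point
$[R]$.

Let $E$ be a general plane cubic. Then $C=\pi ^{-1}(E)$ is smooth of genus 10,
and $\omega _{C}=\pi ^{*}\O _{E}(3)$. For a line bundle $F$ of degree 9 on $C$
we have
$$
\tau (F)=\omega _{C}\otimes \iota ^{*}F^{-1}\quad \text{and}\quad
F\otimes \iota ^{*}F=\pi ^{*}\Nm (F).
$$
So $F$ is fixed whenever $\Nm (F)=\O _{E}(3)$. Such bundles depend on 9
parameters and $E$ depends on 9 more, so $\tau $ fixes a subvariety of
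dimension 18. By Theorem \ref{thm: half}, $\tau $ lies in $\Aut _{0}(X)$. It is
therefore symplectic, and it is a reflection.

On the fiber over $[R]$ we have $\tau (F)=\omega _{R}\otimes F^{-1}$. The fixed
points in this fiber are the theta characteristics of $R$. They are finite in
number and $[R]$ is an isolated fixed point of $\iota $, so they are isolated
fixed points of $\tau $. Being stable sheaves, they are smooth points of $X$.
\qed

{\sc Proof of Theorem \ref{thm: main}:}

Floccari's theorem \cite{Fl} provides the resolution in the stated case.
Conversely, suppose that $X/G$ has a symplectic resolution $Y$.

We first exclude the moduli spaces of type $(2,1)$. Here $G$ lifts to the
blow-up $\widetilde{X}$ of the singular locus, which has no reflections by
Theorem \ref{thm: reflections}. So $\widetilde{X}\to \widetilde{X}/G$ is
\'etale outside a set of codimension at least four, and $\widetilde{X}/G$ is
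terminal. The projective varieties $Y$ and $\widetilde{X}/G$ are birational and
terminal, and they have trivial canonical class. They are therefore isomorphic
in codimension one. Since $Y$ is smooth, the cover extends to a connected
\'etale cover $Y'\to Y$ of degree $|G|$, with $Y'$ birational to
$\widetilde{X}$. But $\chi (\O _{Y'})$ and $\chi (\O _{Y})$ both equal $n+1$,
which contradicts $G\neq 1$.

In the remaining cases $G$ contains a reflection by Lemma
\ref{lem: criterion}. By Theorem \ref{thm: reflections}, $X$ is either of type
$(3,1)$ on a $K3$ surface or of type $\Kum _{3}$.

In the first case $\tau \in G$. Let $x$ be a smooth point which is an isolated
fixed point of $\tau $. Its stabilizer in $G$ is non-trivial. No element of the
stabilizer fixes a codimension two subspace of $T_{x}X$, because the only
reflection of $X$ is $\tau $, which acts on $T_{x}X$ by $-1$. This contradicts
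Lemma \ref{lem: criterion}.

In the second case $G$ is generated by reflections. The condition in part (1)
of Lemma \ref{lem: criterion} depends only on local models, so by Proposition
\ref{prop: invariance} we may test it on $K_{3}(A)$. For $b\in A[4]$ we have
$t_{b}s_{a}t_{b}^{-1}=s_{a+2b}$. After conjugating, we may thus assume that
$s_{0}\in G$. Then $G=B\times \langle s_{0}\rangle $ for a subgroup
$B\subset A[2]$.

Suppose that $B\neq A[2]$, and choose a subgroup $\Pi \subset A[2]$ of order
four not contained in $B$. The reduced subscheme $\Pi $ is a point of
$K_{3}(A)$, with stabilizer $(B\cap \Pi )\times \langle s_{0}\rangle $ in $G$.
The tangent space at this point is the sum of three planes, on which $\Pi $
acts by its three non-trivial characters and $s_{0}$ acts by $-1$. The only
elements of $\Pi \times \langle s_{0}\rangle $ that fix a subspace of
codimension two are therefore the $s_{b}$ with $b\in \Pi -\{0\}$. At most one
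of these lies in $G$, so they do not generate a group containing $s_{0}$. This
again contradicts Lemma \ref{lem: criterion}. Hence $B=A[2]$, and $G$ is the
group generated by all sixteen reflections. \qed

We finish with the consequence for orbifolds. A {\em terminalization} is a
projective crepant birational morphism from a $\Q $-factorial terminal variety.
An irreducible symplectic orbifold is required to have simply connected smooth
locus.

\begin{cor}\label{cor: orbifolds}
Let $X$ be a projective hyperk\"ahler manifold of known type and of dimension
at least six, and let $G\neq 1$ be a finite group of symplectic automorphisms.
Suppose that a terminalization of $X/G$ has simply connected smooth locus. Then
$(X,G)$ is a deformation of $(K_{3}(A),B\times \langle s_{0}\rangle )$ for some
subgroup $B\subset A[2]$. In particular, it is a deformation of one of the
induced actions treated in \cite{BGMM}.
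\end{cor}
\pf The smooth locus of a terminalization of $X/G$ has fundamental group
$G/G_{0}$, where $G_{0}$ is generated by the reflections in $G$ \cite{BGMM}. So
$G$ is generated by reflections. The result follows from Theorems
\ref{thm: summary} and \ref{thm: reflections}, after conjugating by a
translation as above. \qed

\appendix
\section{Proof of Theorem \ref{thm: volume}}

Let $U\subset H^{2}(X,\C )$ be the set of non-zero multiples of the classes
$\sigma _{t}$, for $t\in \Def (X)$. By local Torelli, $U$ is a non-empty open
subset of the cone $\{q=0\}$ in the classical topology.

Write $V_{Z}=q^{a}W$, where $q$ does not divide $W$. The cone is irreducible,
so $U$ is Zariski dense in it and there is an $x\in U$ with $W(x)\neq 0$. Since
$q$ is non-degenerate, it vanishes to order exactly one at $x$. Hence $V_{Z}$
vanishes to order exactly $a$ at $x$. The Taylor expansion of $V_{Z}$ at this
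point is
\begin{equation}\label{eqn: taylor}
V_{Z}(x+y)=\sum _{j=0}^{d}\binom{d}{j}\int _{Z}x^{d-j}y^{j}.
\end{equation}
We bound $a$ from below by computing these terms on the fiber $X_{t}$ on which
$x$ is the class of a symplectic form.

If $X$ is smooth, then $x^{n+1}$ is the class of a holomorphic form of degree
$2n+2>\dim X_{t}$, so it is zero. In general we use the mixed Hodge structure
on the cohomology of $X_{t}$ (cf.\ \cite{BL}, section 5). We have $x\in F^{2}$,
so $x^{n+1}\in F^{2n+2}$, and $F^{p}=0$ for $p>\dim X_{t}$. In either case
$$
x^{n+1}=0\quad \text{in }H^{2n+2}(X_{t},\C )=H^{2n+2}(X,\C ).
$$
The terms of Equation \ref{eqn: taylor} with $j<d-n$ therefore vanish. So
$a\geq d-n$, which proves part (1).

Now suppose that $Z$ deforms with $X$. Then $[Z]$ is a linear combination of
classes of $d$-dimensional subvarieties of $X_{t}$. On a resolution of any one
of them, $x$ pulls back to the class of a holomorphic 2-form, and so $x^{d-j}$
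pulls back to zero whenever $2(d-j)>d$. The terms of Equation
\ref{eqn: taylor} with $j<d/2$ therefore vanish, and $2a\geq d$. On the other
hand $2a\leq \deg V_{Z}=d$. Thus $2a=d$ and $W$ is a non-zero constant, which
proves part (2). \qed

\begin{thebibliography}{99}

\bibitem{BL} B.~Bakker and C.~Lehn, {\em The global moduli theory of symplectic
varieties}, J. Reine Angew. Math. {\bf 790} (2022).

\bibitem{Be} A.~Beauville, {\em Some remarks on K\"ahler manifolds with
$c_{1}=0$}, in Classification of algebraic and analytic manifolds (Katata,
1982), Progr. Math. {\bf 39}, Birkh\"auser, 1983.

\bibitem{BGMM} V.~Bertini, A.~Grossi, M.~Mauri and E.~Mazzon, {\em
Terminalizations of quotients of compact hyperk\"ahler manifolds by induced
symplectic automorphisms}, \'Epijournal G\'eom. Alg\'ebrique {\bf 9} (2025).

\bibitem{Bo} F.~Bogomolov, {\em On the cohomology ring of a simple
hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal.
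{\bf 6} (1996).

\bibitem{BNS} S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen and A.~Sarti, {\em
Higher dimensional Enriques varieties and automorphisms of generalized Kummer
varieties}, J. Math. Pures Appl. {\bf 95} (2011).

\bibitem{Fl} S.~Floccari, {\em Sixfolds of generalized Kummer type and $K3$
surfaces}, Compos. Math. {\bf 160} (2024).

\bibitem{Fu1} A.~Fujiki, {\em On primitively symplectic compact K\"ahler
$V$-manifolds of dimension four}, in Classification of algebraic and analytic
manifolds (Katata, 1982), Progr. Math. {\bf 39}, Birkh\"auser, 1983.

\bibitem{Fu2} A.~Fujiki, {\em On the de Rham cohomology group of a compact
K\"ahler symplectic manifold}, in Algebraic geometry (Sendai, 1985), Adv. Stud.
Pure Math. {\bf 10}, 1987.

\bibitem{GGOV} L.~Giovenzana, A.~Grossi, C.~Onorati and D.~C.~Veniani, {\em
Symplectic rigidity of O'Grady's tenfolds}, Proc. Amer. Math. Soc. {\bf 152}
(2024).

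\bibitem{GOV} A.~Grossi, C.~Onorati and D.~C.~Veniani, {\em Symplectic
birational transformations of finite order on O'Grady's sixfolds}, Kyoto J.
Math. {\bf 63} (2023).

\bibitem{HT} B.~Hassett and Y.~Tschinkel, {\em Hodge theory and Lagrangian
planes on generalized Kummer fourfolds}, Mosc. Math. J. {\bf 13} (2013).

\bibitem{Hu} D.~Huybrechts, {\em Lectures on $K3$ surfaces}, Cambridge
University Press, 2016.

\bibitem{KLS} D.~Kaledin, M.~Lehn and C.~Sorger, {\em Singular symplectic
moduli spaces}, Invent. Math. {\bf 164} (2006).

\bibitem{KMO} L.~Kamenova, G.~Mongardi and A.~Oblomkov, {\em Symplectic
involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds}, Bull. Lond.
Math. Soc. {\bf 54} (2022).

\bibitem{KM} J.~Koll\'ar and S.~Mori, {\em Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{LS} M.~Lehn and C.~Sorger, {\em La singularit\'e de O'Grady},
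J. Algebraic Geom. {\bf 15} (2006).

\bibitem{MT} D.~Markushevich and A.~S.~Tikhomirov, {\em New symplectic
$V$-manifolds of dimension four via the relative compactified Prymian},
Internat. J. Math. {\bf 18} (2007).

\bibitem{Me} G.~Menet, {\em Thirty-three deformation classes of compact
hyperk\"ahler orbifolds}, arXiv:2211.14524.

\bibitem{Mo} G.~Mongardi, {\em Towards a classification of symplectic
automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. {\bf 282} (2016).

\bibitem{MRS} G.~Mongardi, A.~Rapagnetta and G.~Sacc\`a, {\em The Hodge diamond
of O'Grady's six-dimensional example}, Compos. Math. {\bf 154} (2018).

\bibitem{MW} G.~Mongardi and M.~Wandel, {\em Automorphisms of O'Grady's
manifolds acting trivially on cohomology}, Algebr. Geom. {\bf 4} (2017).

\bibitem{Na} Y.~Namikawa, {\em A note on symplectic singularities},
arXiv:math/0101028.

\bibitem{PR1} A.~Perego and A.~Rapagnetta, {\em Deformation of the O'Grady
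moduli spaces}, J. Reine Angew. Math. {\bf 678} (2013).

\bibitem{PR2} A.~Perego and A.~Rapagnetta, {\em Irreducible symplectic
varieties from moduli spaces of sheaves on $K3$ and Abelian surfaces}, Algebr.
Geom. {\bf 10} (2023).

\bibitem{SV} A.~Soldatenkov and M.~Verbitsky, {\em $k$-symplectic structures
and absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, J. Geom.
Phys. {\bf 92} (2015).

\bibitem{Ve} M.~Verbitsky, {\em Holomorphic symplectic geometry and orbifold
singularities}, Asian J. Math. {\bf 4} (2000).

\end{thebibliography}
\end{document}
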